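\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thmm}{Theorem}
\renewcommand{\theThmm}{\Alph{Thmm}}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Hyp}[equation]{Hypotheses}
\newtheorem{Not}[equation]{Notation}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}
\newcommand{\calf}{\mathcal F}
\newcommand{\calc}{\mathcal C}
\newcommand{\cals}{\mathcal S}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\nnsg}{\ntrianglelefteq}
\newcommand{\sminus}{\smallsetminus}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\autf}{\Aut_\calf}
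\newcommand{\outf}{\Out_\calf}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\PSL}{\mathit{PSL}}
\newcommand{\PGL}{\mathit{PGL}}
\newcommand{\PSp}{\mathit{PSp}}
\newcommand{\Co}{\mathit{Co}}
\newcommand{\Suz}{\mathit{Suz}}
\newcommand{\Ly}{\mathit{Ly}}
\newcommand{\McL}{\mathit{McL}}

\title[Fusion systems realizing modules for sporadic groups and $A_6$]
{Fusion systems realizing arbitrary modules for sporadic groups and for $A_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, modulo a normal subgroup contained in $Z(S)$, the saturated fusion systems over $3$-groups $S$ in which a nonnormal, self-centralizing abelian subgroup $A$ has $O^{3'}(\autf(A))\cong2M_{12}$, $M_{11}$, or $A_6$. No assumption is made on the rank or exponent of $A$. We also show that no other sporadic group with noncyclic Sylow $p$-subgroups, nor any $p'$-cover of one, occurs in this way at an odd prime $p$. Both results depend on a general bound, sharp for odd $p$, on the modules that fusion systems can realize.
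\end{abstract}

\maketitle

Let $p$ be a prime. A saturated fusion system $\calf$ over a finite $p$-group $S$ is an abstract version of the conjugacy relations that a finite group induces on a Sylow $p$-subgroup. Suppose that $A\le S$ is abelian, that $C_S(A)=A$, and that $A$ is not normal in $\calf$. Oliver \cite{O1} asked which pairs $(O^{p'}(\autf(A)),A)$ arise in this way, and which fusion systems realize a given pair. He answered the second question for the Todd modules of $2M_{12}$, $M_{11}$, and $A_6$ over $\F_3$ and their duals, that is, for $A$ elementary abelian of rank $6$, $5$, and $4$, respectively.

Our first theorem removes these hypotheses on $A$.

\begin{Thmm}\label{ThA}
Let $\calf$ be a saturated fusion system over a finite $3$-group $S$, and let $A\le S$ be any abelian subgroup with $C_S(A)=A$ and $A\nnsg\calf$. Assume that $\Gamma_0=O^{3'}(\autf(A))$ is isomorphic to $2M_{12}$, $M_{11}$, or $A_6$. Then $Y=C_A(\Gamma_0)$ is central in $S$ and normal in $\calf$, and one of the following holds.
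\begin{enumerate}[\rm(i)]
\item $\Gamma_0\cong2M_{12}$, $A/Y\cong E_{3^6}$, and $O^{3'}(\calf/Y)$ is the $3$-fusion system of $\Co_1$.
\item $\Gamma_0\cong M_{11}$, $A/Y\cong E_{3^5}$, and $O^{3'}(\calf/Y)$ is that of $\Suz$, $\Ly$, or $\Co_3$.
\item $\Gamma_0\cong A_6$, $A/Y\cong E_{3^4}$, and $O^{3'}(\calf/Y)$ is that of $U_4(3)$, $U_6(2)$, $\McL$, or $\Co_2$.
\item $\Gamma_0\cong A_6\cong\Omega_3(9)$, $A/Y$ is the natural module $\F_9^3$, $S/Y$ is isomorphic to a Sylow $3$-subgroup of $\PSp_4(9)$, and $O_3(\calf/Y)=1$.
\item $\Gamma_0\cong A_6$, and $\calf/Y$ is the $3$-fusion system of $\PSL_6(r)$ for some $r\equiv1\pmod9$, of $\PGL_6(r)$ for some $r\equiv1\pmod3$, or of the extension of one of these groups by the inverse transpose automorphism. Here $A/Y$ is the Sylow $3$-subgroup of the diagonal torus.
\end{enumerate}
\end{Thmm}

The fusion systems in case (iv) are listed by Grazian, Parker, Semeraro, and van Beek \cite[Theorem 1.1]{GPSB}. They include that of $\PSp_4(9)$ and an exotic system of Clelland and Parker \cite{CP}. All five cases occur. The subgroup $Y$ need not be a direct factor of $A$, as $\SL_6(r)$ shows.

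The second theorem says that (i) and (ii) account for all of the sporadic groups, at all odd primes where their Sylow subgroups are noncyclic.

\begin{Thmm}\label{ThB}
Let $p$ be odd, let $\calf$ be a saturated fusion system over a finite $p$-group $S$, and let $A\le S$ be abelian with $C_S(A)=A$ and $A\nnsg\calf$. Assume that $\Gamma_0=O^{p'}(\autf(A))$ is quasisimple, that $\Gamma_0/Z(\Gamma_0)$ is sporadic, and that $p\nmid|Z(\Gamma_0)|$. If $p\ge5$, assume also that $p^2$ divides $|\Gamma_0|$. Then $p=3$ and $\Gamma_0\cong2M_{12}$ or $M_{11}$.
\end{Thmm}

The starting point for both is a restriction that holds for every prime and every automizer.

\begin{Thmm}\label{ThC}
Let $\calf$ be a saturated fusion system over a finite $p$-group $S$, and let $A\le S$ be abelian with $C_S(A)=A$ and $A\nnsg\calf$. Then there is a nontrivial abelian $p$-subgroup $B\le\autf(A)$ such that
\[ |V/C_V(B)|\le|B|^{\max\{2,\,p-1\}} \]
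for every $B$-invariant elementary abelian section $V$ of $A$.
\end{Thmm}

For odd $p$, the exponent $p-1$ is attained in the alternating group of degree $p^2$, where $S=C_p\wr C_p$ and $A$ is the base group. For $p\le3$, the inequality is the one that defines $2F$-modules, so the classification of those modules applies.

The closest earlier work, apart from \cite{O1}, is its sequel \cite{O2}. For elementary abelian $A$, Oliver finds there an elementary abelian subgroup $B$, of rank $m$ say, each of whose elements has at most $m$ nontrivial Jordan blocks on $A$. This bounds $|A/C_A(t)|$ for each single $t\in B$, whereas Theorem \ref{ThC} gives the same bound, for odd $p$, on the fixed points of the whole group $B$. For the five Mathieu groups and elementary abelian $A$, he also determines the possible modules up to extensions by trivial modules \cite[Theorem A]{O2}. That result does not describe the fusion systems for such extensions, and does not cover $A_6$ or the other sporadic groups. The fusion systems in (i)--(iii) were also obtained in \cite{vB,BFM,PS}, and we quote their identification from \cite{O1}. A project on reduced fusion systems with an abelian essential subgroup normal in $S$, which would overlap with our cases $M_{11}$ and $A_6$, is announced in \cite{GPSB}.

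We do not classify the fusion systems with sporadic automizers when $p=2$. The case excluded from Theorem \ref{ThB} when $p\ge5$ is that of an abelian subgroup of index $p$, for which see \cite{COS,OR}.

Our proofs begin with an idea from \cite[Proposition 2.2]{O2}, where it is credited in part to Goldschmidt and O'Nan: choose $Z\le A$ maximal with $A\nnsg C_\calf(Z)$. We show that for a suitable $B$, all nonidentity elements of $B$ have the \emph{same} fixed subgroup on $A/Z$, and that this often forces a field structure. The study of a group generated by two conjugates of a quadratic subgroup, used in Section \ref{s:todd}, is a familiar source of $2F$-modules in local group theory (see, e.g., \cite{MSS}).

Section \ref{s:back} lists the results that we quote. Theorem \ref{ThC} is proven in Section \ref{s:gen} and Theorem \ref{ThB} in Section \ref{s:spor}. The proof of Theorem \ref{ThA} occupies Sections \ref{s:todd} and \ref{s:tori}.

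\smallskip
\noindent\textbf{Notation and terminology:} We write $c_x$ for conjugation by $x$ on the left, $E_{p^m}$ for an elementary abelian group of order $p^m$, and $B^\#=B\sminus\{1\}$. When $A$ is regarded as a module, it is written additively. For $t\in\Aut(A)$ of order $p$, we set $\nu_t=1+t+\dots+t^{p-1}$. A group $B$ is \emph{quadratic} on $V$ if $[B,[B,V]]=0$. A Jordan block is \emph{nontrivial} if it has length at least $2$.

\section{Background}\label{s:back}

\subsection{Fusion systems}
Our reference is \cite[Part I]{AKO}. Let $\calf$ be saturated over $S$. We use the following facts freely.
\begin{itemize}
\item For each $P\le S$, some $\chi\in\Hom_\calf(N_S(P),S)$ sends $P$ to a fully normalized subgroup.
\item If $P$ is fully normalized, then $N_\calf(P)$ and $C_\calf(P)$ are saturated.
\item A strongly closed abelian subgroup is normal in $\calf$.
\item The automorphisms of $S$ and of the essential subgroups generate $\calf$ (the fusion theorem).
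\end{itemize}

\begin{Lem}[{\cite[Lemma 2.2]{O1}, \cite[Proposition 2.2(a)]{O2}}]\label{l:wc}
Let $A\le S$ be abelian.
\begin{enumerate}[\rm(a)]
\item If $A$ is weakly closed in $\calf$, then every fully normalized conjugate of a subgroup of $A$ lies in $A$, and every morphism between subgroups of $A$ extends to an element of $\autf(A)$.
\item If $A$ is not weakly closed, then it has a conjugate $U\ne A$ with $[U,A]\le U\cap A$.
\end{enumerate}
\end{Lem}

In case (b), if $C_S(A)=A$, then
\begin{equation}\label{e:offender}
B=\Aut_U(A)\ne1 \text{ is quadratic on $A$, \quad and \quad} |A/C_A(B)|\le|A/(U\cap A)|=|B|.
\end{equation}

\begin{Thm}[{\cite[Theorem A]{O1}}]\label{t:oliver}
Assume the hypotheses of Theorem \ref{ThA}, and that $A$ is elementary abelian of rank $6$, $5$, or $4$ according as $\Gamma_0\cong2M_{12}$, $M_{11}$, or $A_6$. Then $O^{3'}(\calf)$ is the fusion system of one of the groups listed in case \textup{(i)}, \textup{(ii)}, or \textup{(iii)}, respectively.
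\end{Thm}

\subsection{Groups and modules}
Let $H$ be strongly $p$-embedded in a finite group $G$. Then $O_p(G)=1$, and $H$ contains the normalizer of each of its nontrivial $p$-subgroups. If $K\le G$, $K\nleq H$, and $p$ divides $|K\cap H|$, then $K\cap H$ is strongly $p$-embedded in $K$. If $C\nsg G$ and $C\le H$, then $p\nmid|C|$ and $H/C$ is strongly $p$-embedded in $G/C$.

\begin{Prop}[{\cite[Proposition B.10]{O1}}]\label{p:GL4}
Assume that $K=O^{3'}(K)\le\GL_4(3)$ has a strongly $3$-embedded subgroup and a quadratic subgroup of order $9$. Then $K\cong\SL_2(9)$, and $\F_3^4$ is its natural module.
\end{Prop}

A faithful $\F_pG$-module $V$ is a \emph{$2F$-module} if $|V/C_V(B)|\le|B|^2$ for some elementary abelian $p$-subgroup $1\ne B\le G$.

\begin{Thm}[Guralnick and Malle \cite{GM}]\label{t:2F}
Let $p$ be odd, and let $G$ be quasisimple with $G/Z(G)$ sporadic. If $V$ is a simple $2F$-module for $G$ over $\F_p$, then $p=3$, and $(G,\dim V)$ is $(M_{11},5)$ or $(2M_{12},6)$.
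\end{Thm}

The next table gives the Jordan block lengths of the elements of order $3$ on these modules, and on all nontrivial simple $\F_3A_6$-modules. For the first three columns, see \cite[Lemma 3.14 and Section 5.1]{O1}. The last two are the natural module for $\Omega_3(9)$ and the Steinberg module.
\begin{equation}\label{e:blocks}
\begin{array}{c|ccccc}
\text{group}&2M_{12}&M_{11}&A_6&A_6&A_6\\
\text{dimension}&6&5&4&6&9\\\hline
\text{blocks}&3{+}2{+}1\text{ or }3{+}3&3{+}2&3{+}1&3{+}3&3{+}3{+}3
\end{array}
\end{equation}
The $4$-dimensional module is the nontrivial composition factor of the permutation module $\F_3^6$. It is absolutely simple, and the fixed subspace of a Sylow $3$-subgroup has dimension $1$.

We also need a classical fact about finite planes.

\begin{Lem}\label{l:plane}
Let $X$ be elementary abelian of order $q^2$, and let $\cals$ be a set of $q+1$ subgroups of order $q$ which intersect pairwise trivially. Let $X_1,X_2\in\cals$ be distinct. Assume, for $i=1,2$, that $G_i\le\Aut(X)$ has order $q$, centralizes $X_i$ and $X/X_i$, and permutes $\cals\sminus\{X_i\}$ transitively. Then $X$ has an $\F_q$-vector space structure for which $\cals$ is the set of $1$-dimensional subspaces and $G_i$ is the group of transvections with axis $X_i$. In particular, $\gen{G_1,G_2}=\SL_2(q)$.
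\end{Lem}

\begin{proof}
The cosets of the members of $\cals$ are the lines of a translation plane, and $G_i$ is a group of elations with axis $X_i$. So the projective completion admits all elations centered at the point at infinity of $X_i$, for $i=1,2$. Its dual thus has two translation lines, so is a Moufang plane, and is desarguesian since it is finite \cite[Chapter VI]{HP}. The required structure is that of $X$ as a vector space over the kernel of the plane \cite[Chapter VII]{HP}.
\end{proof}

\section{General lemmas}\label{s:gen}

\subsection{Uniform pairs}
We first isolate a property of modules, and afterwards show that fusion systems produce it.

\begin{Defi}\label{d:unif}
Let $A$ be a finite abelian $p$-group, let $1\ne B\le\Aut(A)$ be an abelian $p$-group, and let $Z\le C_A(B)$. The pair $(B,Z)$ is \emph{uniform} if there is a proper subgroup $W<A$ containing $Z$ such that
\[ |W/Z|=|B| \qquad\text{and}\qquad C_{A/Z}(t)=W/Z \quad\text{for all } t\in B^\#. \]
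We then set $q=p^m=|B|$ and $W_0=Z$, define $W_{i+1}/W_i=C_{A/W_i}(B)$, and let $n\ge2$ be minimal with $W_n=A$. Thus $W_1=W$.
\end{Defi}

\begin{Lem}\label{l:unif}
Let $(B,Z)$ be uniform, and let $t\in B^\#$.
\begin{enumerate}[\rm(a)]
\item $C_{A/W_i}(t)=W_{i+1}/W_i$ for all $i\ge0$.
\item If $1\le i<n$ and $x\in W_{i+1}\sminus W_i$, then $s\mapsto(s-1)x$ induces an isomorphism $B\cong W_i/W_{i-1}$. Also, $|A/W_{n-1}|\le q$, and $B$ is elementary abelian.
\item $(t-1)A$ is generated by $m$ elements over the discrete valuation ring $\Z_p[t]/(\nu_t)$. Hence $t$ has at most $m$ nontrivial Jordan blocks on each $t$-invariant elementary abelian section of $A$.
\item If $q>p$, then $n\le p$.
\end{enumerate}
\end{Lem}

\begin{proof}
\textbf{(a)} This holds for $i=0$. If it holds for $i-1$, then $t-1$ induces an injective $B$-homomorphism $A/W_i\to A/W_{i-1}$. Since $t$ and $B$ have the same fixed points on the target, they have the same fixed points on the source.

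\textbf{(b)} The given map is a homomorphism, and is injective by (a). Also by (a), $t-1$ embeds each $W_{i+1}/W_i$ in $W_i/W_{i-1}$, so all of these quotients have order at most $q$. Thus the map is bijective. Choosing $x$ with $px\in W_i$ shows that $B$ has exponent $p$.

\textbf{(c)} The cokernel of $t-1$ on $A/Z$ has order $|W/Z|=p^m$. By Nakayama's lemma, $A/Z$ is generated by $m$ elements over $\Z_p\gen t$. The module $(t-1)A$ is a quotient of $A/Z$ annihilated by $\nu_t$. Over a discrete valuation ring, all of its subquotients are again generated by $m$ elements, and these include $(t-1)V$ for each section $V$.

\textbf{(d)} For each $s\in B^\#$, we have $\nu_sA\le C_A(s)\le W$. Choose $s\in B\sminus\gen t$. In $\Z B$,
\[ p=\nu_t+\sum_{i=0}^{p-1}\nu_{st^i}-\nu_s\nu_t, \]
so $pA\le W$. Since $(t-1)^{p-1}\equiv\nu_t\pmod p$, we get $(t-1)^{p-1}A\le W$. So $A=W_p$ by (a).
\end{proof}

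\subsection{Existence of uniform pairs}

\begin{Prop}\label{p:exist}
Let $\calf$ be a saturated fusion system over a finite $p$-group $S$. Let $A\le S$ be abelian and weakly closed, with $C_S(A)=A$ and $A\nnsg\calf$. Then there is a uniform pair $(B,Z)$ for $A$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $B=\Aut_U(A)$ and $Z=U\cap A$ for some $\calf$-conjugate $U$ of $W$.
\item Assume $|W_2/W_1|=q$, as is the case if $n\ge3$ or $q=p$. Then we can identify $B$ with $\F_q$, and each $W_i/W_{i-1}$ with an additive subgroup of $\F_q$, so that for $t\in B$ and $i\ge1$, the map $W_{i+1}/W_i\to W_i/W_{i-1}$ induced by $t-1$ is multiplication by $t$. Moreover, if $\lambda$ generates $\F_q^\times$, then some $\gamma\in\autf(A)$ centralizes $Z$, normalizes $B$, and acts as $\lambda^{-1}$ on $B$ and as $\lambda^i$ on $W_i/W_{i-1}$ for each $i$.
\end{enumerate}
\end{Prop}

\begin{proof}
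\textbf{Step 1:} Choose $Z\le A$ of maximal order such that there is $\varphi\in\Hom_\calf(P,S)$ with $Z\le P\le A$, $\varphi|_Z=\mathrm{Id}$, and $\varphi(P)\nleq A$. The trivial subgroup has this property, since $A$ is not strongly closed. Each morphism defined on $N_S(Z)$ sends $A$ to itself and is defined on $\varphi(P)$, so we can assume that $Z$ is fully normalized. Set $\calc=C_\calf(Z)$ and $S_0=C_S(Z)$.

Call a subgroup of $S_0$ \emph{toral} if it contains $Z$ and is $\calc$-conjugate to a subgroup of $A$. We claim that
\begin{equation}\label{e:TI}
R \text{ toral and } R\cap A>Z \quad\Longrightarrow\quad R\le A.
\end{equation}
Indeed, let $\psi\colon R_0\to R$ be a $\calc$-isomorphism with $R_0\le A$. By Lemma \ref{l:wc}(a), its restriction to $\psi^{-1}(R\cap A)$ extends to some $\beta\in\autf(A)$. Then $\psi\beta^{-1}\colon\beta(R_0)\to R$ is the identity on $R\cap A$, so $R\le A$ by the maximality of $|Z|$.

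\smallskip
\textbf{Step 2:} Let $U$ have maximal order among toral subgroups not contained in $A$. Then $U\cap A=Z$, so $B=\Aut_U(A)\cong U/Z$. Fix $u\in U\sminus Z$, and set $W_u/Z=C_{A/Z}(u)$. Then $U$ normalizes $W_u$, and $W_uU$ normalizes $Z\gen u$. By Lemma \ref{l:wc}(a) applied to $\calc$, there is $\varphi\in\Hom_\calc(W_uU,S_0)$ with $\varphi(u)\in A$. By \eqref{e:TI}, $\varphi(U)\le A$.

If $\varphi(W_u)\le A$, then $W_uU$ is toral, contradicting \eqref{e:TI} since $W_u>Z$. So $\varphi(W_u)\nleq A$. Hence $\varphi(W_u)\cap A=Z$ and $|W_u|\le|U|$, and $W_u\ne A$ since $A$ is weakly closed. Furthermore,
\[ \varphi([U,W_u])\le A\cap\varphi(W_u)=Z. \]
Thus $W_u/Z=C_{A/Z}(B)$, and $W=W_u$ is independent of $u$. If $x\in A\sminus W$ is fixed by $B$ modulo $W$, it follows that $t\mapsto(t-1)x$ embeds $B$ in $W/Z$. So $|W|=|U|$, and $(B,Z)$ is uniform.

The subgroup $U'=\varphi(W)$ is also toral of maximal order among those not in $A$, so all of this applies to it. The subgroup $W'\le A$ attached to $U'$ contains $\varphi(U)$, and so equals $\varphi(U)$.

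\smallskip
\textbf{Step 3:} Set $P=WU$, so that $P/Z=W/Z\times U/Z$ is elementary abelian of order $q^2$. Let $\cals$ be the set of toral subgroups of $P$ of order $|W|$. No toral subgroup of $P$ is larger, since $P\cap A=W$. Suppose that $R_1,R_2\in\cals$ and $v\in(R_1\cap R_2)\sminus Z$. Since $P$ normalizes $Z\gen v$, some $\psi\in\Hom_\calc(P,S_0)$ sends $v$ into $A$. Then $\psi(R_1R_2)\le A$ by \eqref{e:TI}, so $R_1=R_2$. Thus distinct members of $\cals$ intersect in $Z$.

The group $\Aut_\calc(P)$ permutes $\cals$. Let $G_1\cong W_2/W$ be the group of automorphisms of $P/Z$ induced by $W_2$. It centralizes $W/Z$ and $P/W$. It acts freely on $\cals\sminus\{W\}$: if $x\in W_2$ normalizes $R\ne W$, then $[x,R]\le R\cap W=Z$, and $x\in W$ since $RW=P$. Transporting the corresponding group for $\varphi(P)=W'U'$ by $\varphi^{-1}$, we get a nontrivial $p$-group $G'$, also induced by $\Aut_\calc(P)$, which fixes $U$ and acts freely on $\cals\sminus\{U\}$. The $\Aut_\calc(P)$-orbit of $W$ has length $1$ modulo $p$ by the action of $G_1$, and hence contains $U$ by the action of $G'$. This proves (a).

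\smallskip
\textbf{Step 4:} Assume $|W_2/W|=q$. Then $\cals$ has $q+1$ members, and Lemma \ref{l:plane} applies to $P/Z$, to $G_1$, and to a conjugate of $G_1$ which fixes $U$. This identifies $B\cong U/Z$, $W/Z$, and $W_2/W$ with $\F_q$ in the required way. Suppose the identifications have been made up to $W_i/W_{i-1}$, where $2\le i<n$. For $x\in W_{i+1}$, let $\theta_x(t)\in\F_q$ be the class of $(t-1)x$. Since $B$ is abelian, $s\theta_x(t)=t\theta_x(s)$ for all $s,t\in\F_q$. So $\theta_x(t)=t\theta_x(1)$, and we identify $x+W_i$ with $\theta_x(1)$.

By Lemma \ref{l:plane}, some $h\in\Aut_\calc(P)$ acts as $\lambda$ on $W/Z$ and as $\lambda^{-1}$ on $U/Z$. Choose $\chi\in\Hom_\calc(N_{S_0}(W),S_0)$ such that $W^*=\chi(W)$ is fully normalized in $\calc$. Then $\chi(A)=A$. By \eqref{e:TI}, $A$ is strongly closed, and hence normal, in $N_\calc(W^*)$. Since $\chi h\chi^{-1}$ lies in this subsystem, $h$ extends to a $\calc$-automorphism of $PA$ normalizing $A$. Let $\gamma$ be its restriction to $A$. Then $\gamma$ acts as claimed on $Z$, $B$, and $W/Z$. The action on the other quotients follows inductively from $\gamma(t-1)x=(\gamma t\gamma^{-1}-1)\gamma x$.
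\end{proof}

\subsection{The bound on fixed points}

\begin{Lem}\label{l:power}
Let $(B,Z)$ be as in Proposition \ref{p:exist}, and assume $n=p\ge3$. Then for each $x\in A\sminus W_{p-1}$, we have $[B,W]=\{(t-1)^px\mid t\in B\}$.
\end{Lem}

\begin{proof}
Use the identifications in Proposition \ref{p:exist}(b). The map $(t,w)\mapsto(t-1)w$ on $B\times W/Z$ gives a biadditive map $\beta\colon\F_q\times\F_q\to Z$, whose image generates $[B,W]$. Applying $(t-1)(s-1)=(s-1)(t-1)$ to $W_2$, we get $\beta(t,sw)=\beta(s,tw)$ for all $s,t,w\in\F_q$. So $\beta(t,w)=g(tw)$ for the additive map $g=\beta(1,-)$, and $[B,W]=g(\F_q)$. If $\bar x\in\F_q^\times$ is the class of $x$, then $(t-1)^px=g(t^p\bar x)$, where $t^p$ is computed in $\F_q$. The map $t\mapsto t^p\bar x$ is a bijection of $\F_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThC}]
If $A$ is not weakly closed, use \eqref{e:offender}. Otherwise, let $(B,Z)$ be as in Proposition \ref{p:exist}. Write $V=A_2/A_1$, and set $e=\max\{2,p-1\}$.

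If $q=p$, then a generator of $B$ has at most one nontrivial Jordan block on $V$, so $|V/C_V(B)|\le p^{p-1}$. If $A_2\le W_e$, then $|V/C_V(B)|\le|W_e/Z|\le q^e$. In the remaining case, Lemma \ref{l:unif}(d) shows that $n=p\ge3$, and there is $x\in A_2\sminus W_{p-1}$. Since $V$ has exponent $p$, we have $(t-1)^pV=0$ for all $t\in B$. So $[B,W]\le A_1$ by Lemma \ref{l:power}, and $|V/C_V(B)|\le|A/W|\le q^{p-1}$.
\end{proof}

\section{Sporadic automizers}\label{s:spor}

Besides Theorem \ref{t:2F}, we use the following result \cite[Theorem 3.1]{DPZ}. If $G$ is a sporadic simple group and $t\in G$ has prime order at least $5$, then $G$ is generated by $d$ conjugates of $t$, where $d=3$ if $G$ is the Monster and $d=2$ otherwise. We take conjugacy classes and subgroups from \cite{Atlas}, $p$-ranks from \cite[Table 5.6.1]{GLS}, and minimal degrees from \cite{Ja}.

\begin{proof}[Proof of Theorem \ref{ThB}]
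Since $\Gamma_0$ is not a $p$-group, it has a nontrivial composition factor $V$ in $A$. The kernel of the action on $V$ is central, so has order prime to $p$. Thus the subgroup $B\le\Gamma_0$ found in the proof of Theorem \ref{ThC} is faithful on $V$. It is elementary abelian, by Lemma \ref{l:unif}(b) or because it is quadratic on $V$. If $p=3$, then $V$ is a $2F$-module, and we are done by Theorem \ref{t:2F}.

Assume $p\ge5$, and set $G=\Gamma_0/Z(\Gamma_0)$. By Theorem \ref{t:2F}, $|V/C_V(B)|>|B|^2$. So $A$ is weakly closed by \eqref{e:offender}, and $n\ge3$. By Proposition \ref{p:exist}(b), some automorphism of $G$ permutes the $p^m-1$ elements of $B^\#$ cyclically. By Lemma \ref{l:unif}(c), for $t\in B^\#$,
\begin{equation}\label{e:dim}
\dim_{\F_p}V\le d\cdot\dim_{\F_p}(t-1)V\le dm(p-1).
\end{equation}

If $G$ is $\mathit{HN}$, $\Ly$, the Baby Monster, or the Monster, then $dm(p-1)\le108$ since $p^m$ divides $|G|$, while $\dim V\ge111$. For all other $G$ with $p^2\mid|G|$, we have $p\le11$, and the $p$-rank is $2$, except that $\Co_1$ has $5$-rank $3$. So unless $G\cong\Co_1$, the right side of \eqref{e:dim} is at most $16$, $24$, or $40$ for $p=5$, $7$, or $11$. If also $G\not\cong J_2$, then the left side is at least $21$, $45$, or $1333$, respectively. (The modules of degree $12$ for $6\Suz$ have dimension $24$ over $\F_5$.) Two groups remain.

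\smallskip
\textbf{Case 1:} $G\cong\Co_1$. Here $\dim V\ge24$, so $|B|=5^3$ or $7^2$. The first is impossible since $5^3-1=4\cdot31$ does not divide $|\Aut(G)|$. In the second case, $B$ is a Sylow subgroup, so all elements of order $7$ are conjugate in $\Aut(G)=G$. But there are two such classes.

\smallskip
\textbf{Case 2:} $G\cong J_2$ and $p=5$. There are elements of order $5$ with centralizers of orders $300$ and $50$, so $B$ is not a Sylow subgroup, and $m=1$. Thus $t$ has just one nontrivial Jordan block on $V$, and $\dim V\le8$. The minimal degree of $J_2$ is $14$, so $\Gamma_0\cong2J_2$, and its central involution $z$ acts as $-1$.

The preimage in $\Gamma_0$ of the maximal subgroup $A_5\times D_{10}$ is a central product $KD$, where $z\in K\cong\SL_2(5)$ and $D/\gen z\cong D_{10}$. Each element of order $5$ is conjugate into $K$ or into $D$. If $t\in D$, then the perfect group $K$ acts on the $1$-dimensional space $(t-1)V/(t-1)^2V$, which is impossible since $z=-1$. If $t\in K$, then $z$ lies in the normal closure of $t$ in $K$, so $t$ acts nontrivially on each nonzero $K$-summand of $\overline\F_5\otimes V$. This module is therefore indecomposable for $K$. Hence every $2$-element of $D$ acts as a scalar, and so is central in $\Gamma_0$, a contradiction.
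\end{proof}

\section{Modules for $2M_{12}$, $M_{11}$, and $A_6$}\label{s:todd}

For the rest of the paper, we assume the following.

\begin{Hyp}\label{h:main}
Let $\calf$, $S$, $A$, $\Gamma_0$, and $Y=C_A(\Gamma_0)$ be as in Theorem \ref{ThA}. Set $\Gamma=\autf(A)$ and $T=\Aut_S(A)$.
\end{Hyp}

Since $\Gamma_0$ is perfect, it centralizes any section of $A$ whose composition factors are all trivial. In particular, $C_{A/Y}(\Gamma_0)=0$.

\subsection{Preliminary results}

\begin{Lem}\label{l:prelim}
\begin{enumerate}[\rm(a)]
\item Each nontrivial $\Gamma_0$-composition factor of $A$ appears in \eqref{e:blocks}. So no subgroup of order $3$ is quadratic on it.
\item $A$ is weakly closed in $\calf$. Hence $Y\le Z(S)$, and $T\cong S/A$ is a Sylow $3$-subgroup of $\Gamma_0$: extraspecial of order $27$ if $\Gamma_0\cong2M_{12}$, and $E_9$ otherwise.
\item Let $t\in T^\#$. If $\Gamma_0\cong2M_{12}$, or if $(t-1)A$ is a cyclic $\gen t$-module, then $Y\cap(t-1)A=0$.
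\item Assume $Y=0$. If $V\le A_1$ are $\Gamma_0$-submodules of $A$ and $\Gamma_0$ centralizes $A_1/V$, then $C_{A_1}(T)\le V$. If also $3V=0$, then $3A_1=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $2M_{12}$ and $M_{11}$, point (a) was shown in the first paragraph of the proof of Theorem \ref{ThB}, and for $A_6$ the table is complete. Point (b) follows from (a) and \eqref{e:offender}.

\textbf{(c)} If $\Gamma_0\cong2M_{12}$, then its central involution $z$ inverts all nontrivial composition factors. So $A=[z,A]\oplus Y$, and $(t-1)A\le[z,A]$.

Now assume $(t-1)A$ is cyclic, and hence uniserial. Let $A_1/Y$ be a simple submodule of $A/Y$, and set $A_2=[\Gamma_0,A_1]$. Then $A_1=A_2+Y$ and $3A_2=[\Gamma_0,3A_1]=0$. So $(t-1)A_2$ is a cyclic module over $\F_3[t]/(t-1)^2$, and has order at most $9$. It maps onto $(t-1)(A_1/Y)$, which has order at least $9$ by (a). Thus $(t-1)A_2$ is a nonzero submodule of $(t-1)A$ meeting $Y$ trivially, and the claim follows.

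\textbf{(d)} For $x\in C_{A_1}(T)$, the element $\sum_{g\in\Gamma_0/T}gx$ lies in $Y=0$, and is congruent to $|\Gamma_0:T|\,x$ modulo $V$. So $x\in V$. If $3V=0$, then $3A_1$ is a quotient of $A_1/V$, and so lies in $Y$.
\end{proof}

Proposition \ref{p:exist} provides one uniform pair. To control all of $\calf$, we need such pairs attached to its essential subgroups.

\begin{Not}\label{n:ess}
Let $E\ngeq A$ be an essential subgroup, and let $H<\outf(E)$ be a strongly $3$-embedded subgroup containing $\Out_S(E)$. Set $W=A\cap E$ and $N=N_A(E)$, so that $\Out_N(E)\cong N/W=C_{A/W}(E)\ne1$. Choose $\alpha\in\autf(E)$, with class $[\alpha]\notin H$, so that $|W\cap\alpha(W)|$ is maximal. Set
\[ U=\alpha(W),\qquad Z=W\cap U=A\cap U,\qquad B=\Aut_U(A), \]
\[ \widetilde K=\gen{\Aut_N(E),\,\alpha\Aut_N(E)\alpha^{-1}}, \]
and let $K$ be the image of $\widetilde K$ in $\outf(E)$.
\end{Not}

Here $K\nleq H$, so $K\cap H$ is strongly $3$-embedded in $K$, and $O_3(K)=1$. The subgroups $W$, $U$, and $Z$ are normal in $E$. Since $N$ centralizes $W$ and $E/W$, the group $\widetilde K$ centralizes $Z$ and $E/WU$. As $K$ is not a $3$-group, $U\ne W$. So $q=|B|=|U/Z|=|W/Z|$ is $3$ or $9$.

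\begin{Lem}\label{l:ess}
Assume Notation \ref{n:ess}, and that $EA/A$ is abelian. Then $(B,Z)$ is uniform, with $W_1=W$ and $W_2=N$. Also, $E$ centralizes $WU/Z$, and $E=WU$ if $q=9$. If $|N/W|=q$, then $K\cong\SL_2(q)$, and $WU/Z$ is its natural module.
\end{Lem}

\begin{proof}
We have $[E,U]\le A\cap U=Z$. So for $u\in U\sminus Z$, the group $C_{A/Z}(u)$ contains $W/Z$ and is $E$-invariant. If it is strictly larger, then it contains $xZ$ for some $x\in N\sminus W$. In that case $u\in U\cap c_x(U)$, so $|W\cap\alpha^{-1}c_x\alpha(W)|>|Z|$. But $[c_x]$ is a nontrivial $3$-element of $H$ and $[\alpha]\notin H$, so $[\alpha^{-1}c_x\alpha]\notin H$. This contradicts the choice of $\alpha$. Thus $(B,Z)$ is uniform, and $W<N\le W_2$.

If $q=3$, then $W_2/W$ and $W/Z$ have order $3$, so $N=W_2$ and $[E,W]\le Z$. If $q=9$, then $EA=UA$, so $E=WU$, and the same conclusions hold.

Hence $K$ acts on $WU/Z$. The kernel is a normal $3$-subgroup, so the action is faithful. If $q=3$, then $K$ is generated by two transvection groups with different axes, and so is $\SL_2(3)$. If $q=|N/W|=9$, apply Proposition \ref{p:GL4}.
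\end{proof}

\subsection{Normality of the fixed subgroup}

\begin{Prop}\label{p:Y}
The subgroup $Y$ is normal in $\calf$.
\end{Prop}

\begin{proof}
Assume otherwise. Every essential subgroup contains $Y$, and $\autf(P)$ normalizes $Y$ whenever $P\ge A$. So there is an essential subgroup $E\ngeq A$ such that $\autf(E)$ does not normalize $Y$. Choose $E$ of maximal order, and let $H<\outf(E)$ be the stabilizer of $Y$.

An automorphism whose class normalizes a nontrivial subgroup of $\Out_S(E)$ extends to a subgroup larger than $E$. It then normalizes $Y$, by the fusion theorem and the maximality of $|E|$. So $H$ is strongly $3$-embedded, and we adopt Notation \ref{n:ess}. Since $K\nleq H$, we have $Y\nleq Z$. Since $\alpha(Y)\ne Y$, Lemma \ref{l:wc}(a) shows that there is $u\in\alpha(Y)\sminus A$. Let $t\in B^\#$ be its image. The $K$-invariant subgroup $X=Z(E)\cap WU$ contains $Y$ and $u$.

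\smallskip
\textbf{Step 1:} We claim that $EA/A$ is abelian and $q=9$. This is clear if $|XA/A|=9$, since $XA/A$ lies in $UA/A$ and is central in $EA/A$. So assume $|XA/A|=3$.

The stabilizer $\overline H$ of $Y$ in $\overline K=K/C_K(X)$ is strongly $3$-embedded, and $C_K(X)$ has order prime to $3$. Fix $x\in N\sminus W$, and let $\sigma\ne1$ be its image in $\overline K$. Then $\sigma$ centralizes the subgroup $X\cap A$ of index $3$, and $[\sigma,X]=\gen y$, where $y=[x,u]\in(t-1)A$ has order $3$. Choose $k\in\overline K\sminus\overline H$, and set $\sigma'=k\sigma k^{-1}\notin\overline H$ and $y'=k(y)$.

Since $\gen{\sigma,\sigma'}$ is not a $3$-group, $\sigma$ moves $y'$ and $\sigma'$ moves $y$. So
\[ X=\gen{y,y'}\times C_X(\gen{\sigma,\sigma'}), \]
and $\gen{\sigma,\sigma'}\cong\SL_2(3)$ acts naturally on the first factor. Its central involution commutes with $\sigma$, and hence normalizes $Y$. So $Y$ contains its projection to $\gen{y,y'}$. That projection is $\gen y$, since $\sigma$ centralizes $Y$ and $\sigma'$ does not. Thus $Y\cap(t-1)A\ne0$. By Lemma \ref{l:prelim}(b,c), $T$ is abelian and $(t-1)A$ is not cyclic. So $q=9$ by Lemmas \ref{l:ess} and \ref{l:unif}(c).

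\smallskip
\textbf{Step 2:} By Lemma \ref{l:ess}, $(B,Z)$ is uniform and $E=WU$. Since $t$ centralizes $W$ and is not quadratic on $A$, we have $A\ne W_2$. So $n=3$, $|N/W|=9$, and $K\cong\SL_2(9)$. The normalizer of $\Out_N(E)$ in $K$ lies in $H$ and is irreducible on $W/Z$. Hence $W=YZ\le Z(E)$, and $E$ is abelian.

Let $z\in K\cap H$ be the central involution of $K$. Then $E=Z\times[z,E]$, both factors are $K$-invariant, and so
\[ [N,E]\le W\cap[z,E]=[z,W]=[z,Y]\le Y. \]
Since $[B,A]\le W_2=N$, the group $B$ is quadratic on $A/Y$. This contradicts Lemma \ref{l:prelim}(a).
\end{proof}

\subsection{The simple modules}

\begin{Prop}\label{p:simple}
Assume $Y=0$, and let $(B,Z)$ be as in Proposition \ref{p:exist}. Then either $q=9$ and $A$ is a simple $\F_3\Gamma_0$-module of dimension at most $6$, or $q=3$ and $\Gamma_0\cong A_6$.
\end{Prop}

\begin{proof}
If $q=3$, then $\Gamma_0\cong A_6$ by \eqref{e:blocks} and Lemma \ref{l:unif}(c). So assume $q=9$, and hence $n\le3$.

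Let $V$ be a minimal nonzero $\Gamma$-submodule of $A$. As a $\Gamma_0$-module, it is a direct sum of nontrivial simple modules. Since $B$ is quadratic on $W$, we have $V\nleq W$, and so $V\cap W_2\nleq W$. By Lemma \ref{l:unif}(b), $W\le V+Z$. Either $|W_2/W|=3$, or the element $\gamma$ of Proposition \ref{p:exist}(b) acts irreducibly on $W_2/W$. In both cases,
\[ [B,A]\le W_2\le V+Z. \]
So $B$ is quadratic on $A/V$. By Lemma \ref{l:prelim}(a,d), $\Gamma_0$ centralizes $A/V$, and $3A=0$.

We claim that $A=V$. If $\Gamma_0\cong2M_{12}$, with central involution $z$, then $A=[z,A]\oplus Y=V$. Otherwise $B=T$, so $Z\le V$ by Lemma \ref{l:prelim}(d), and $W_2\le V$. This proves the claim if $n=2$. If $n=3$, then $[B,W]=0$ by Lemma \ref{l:power} and since $3A=0$. So $B$ is quadratic on $W_2$, and $V>W_2$. Since $\gamma$ acts irreducibly on $A/W_2$ (as $\lambda^3$), we again get $A=V$.

Elements of $B$ have at most two nontrivial Jordan blocks on $A$. So by \eqref{e:blocks}, either $A$ is simple of dimension at most $6$, or $\Gamma_0\cong A_6$ and $A$ is a sum of two $4$-dimensional modules. In the last case $|A/C_A(B)|=3^6>|B|^2$, contrary to the bound proven for this $B$ in Theorem \ref{ThC}.
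\end{proof}

\section{The nonsimple modules for $A_6$}\label{s:tori}

Until the final subsection, we assume the following.

\begin{Hyp}\label{h:tori}
Hypotheses \ref{h:main} hold, $Y=0$, and $A$ is not a simple $\Gamma_0$-module.
\end{Hyp}

By Proposition \ref{p:simple}, $\Gamma_0\cong A_6$, and the pair given by Proposition \ref{p:exist} has $q=3$. By Lemma \ref{l:unif}(c) and \eqref{e:blocks}, all composition factors of $A$ have dimension $1$ or $4$, and the $\Gamma_0$-socle $V$ of $A$ is simple of dimension $4$.

\subsection{Identification of the module}

\begin{Lem}\label{l:nopearl}
Let $(\gen t,Z)$ be a uniform pair with $t\in T$. Assume that some $\gamma\in\Gamma$ centralizes $Z$, normalizes $W$, and inverts $W/Z$. Then $Z=C_A(t)$.
\end{Lem}

\begin{proof}
Otherwise $W=C_A(t)$. The module $(t-1)A$ is uniserial, with socle
\[ D=W\cap(t-1)A=\nu_tV=C_V(T). \]
Since $(t-1)W_2\nleq Z$, we have $W=Z\oplus D$. The pointwise stabilizer of $C_V(t)$ in $\Gamma_0$ is $\gen t$: up to an automorphism of $A_6$, we have $t=(1\,2\,3)$ and $C_V(t)=\gen{e_4-e_5,e_5-e_6}$. So $C_{\Gamma_0}(W)=\gen t$. Hence $\gamma$ normalizes $\gen t$, the unique Sylow $3$-subgroup $T$ containing it, and $D$.

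Let $A_1/V$ be a simple submodule of $A/V$. Suppose $A_1/V\cong V$. Then $3A_1\ne0$ by Lemma \ref{l:unif}(c), so $3A_1=V$. This gives $D=3\nu_tA_1\le3W\le Z$, which is false.

Thus $|A_1/V|=3$. By Lemma \ref{l:prelim}(d), $A_1$ is elementary abelian and $C_{A_1}(T)=D$. Since $t$ has one nontrivial Jordan block on $A_1$, we have $\dim C_{A_1}(t)=3$. So an element $s\in T\sminus\gen t$ acts on $C_{A_1}(t)$ with a single Jordan block of length $3$, and $D\le(s-1)^2W$.

In particular, $s$ acts nontrivially on $W/D$, while $\gamma$ and $t$ act trivially. So $\gamma s\gamma^{-1}\in s\gen t$, and $\gamma$ commutes with $s$ on $W$. Then $Z=C_W(\gamma)$ is $s$-invariant, and $D\le(s-1)W=(s-1)Z\le Z$, a contradiction.
\end{proof}

For $k\ge1$, let $\Sigma_6$ act by permuting coordinates on
\[ \Lambda_k=(\Z/3^k)^6/\gen{e_1+\dots+e_6}, \]
and let $\Lambda_k^0$ be the submodule of index $3$ generated by the $e_i-e_j$.

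\begin{Prop}\label{p:module}
The pair $(\Gamma,A)$ can be identified so that $A=\Lambda_k$ \textup($k\ge1$\textup) or $A=\Lambda_k^0$ \textup($k\ge2$\textup), so that $\Gamma=\Sigma_6$ or $\Sigma_6\times\{\pm1\}$, and so that $T=\gen{a,b}$ for $a=(1\,2\,3)$ and $b=(4\,5\,6)$. Moreover:
\begin{enumerate}[\rm(a)]
\item The pair $(\gen a,C_A(a))$ is uniform, and $(1\,2)$ centralizes $C_A(a)$ and inverts $W/C_A(a)$.
\item $|C_A(a):C_A(T)|\ge9$, and $\nu_aA\nleq3A$. The elements $ab^{\pm1}$ have two nontrivial Jordan blocks on $\Omega_1(A)$.
\item $N_\calf(A)$ is the fusion system of $A\rtimes\Gamma$ over $S=A\rtimes T$.
\end{enumerate}
\end{Prop}

\begin{proof}
\textbf{Step 1:} Let $(\gen t,Z)$ and $\gamma$ be as in Proposition \ref{p:exist}, with $\lambda=-1$. Since $\gamma^2$ centralizes $Z$ and each $W_i/W_{i-1}$, we can replace $\gamma$ by an odd power and assume $\gamma^2=1$. By Lemma \ref{l:nopearl}, $Z=C_A(t)$.

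We claim that $(\gamma-1)A$ is a cyclic group. The $\gen t$-module $A/Z$ is uniserial, so $A=Z+\gen{x,tx,t^2x}$ for any $x\notin W_{n-1}$, and we can choose $x$ with $\gamma x=\pm x$. If $\gamma x=x$, then $(\gamma-1)A=\gen{tx-t^2x}$. If $\gamma x=-x$, then $\nu_tx\in Z$ is both inverted and fixed by $\gamma$, so $\nu_tx=0$ and $(\gamma-1)A=\gen x$.

Thus $\gamma$ acts on $V$ as a reflection. It preserves the $\Gamma_0$-class of $t$, so acts on $\Gamma_0$ as an element of $\Sigma_6$. It does not act as an involution $g\in\Gamma_0$, since then $\gamma=\pm g$ on $V$, and both eigenspaces of $g$ have dimension $2$. So we can identify $\Gamma_0\gen\gamma$ with $\Sigma_6$, in such a way that $\gamma=(1\,2)$ and $t=a$. Then $T=\gen{a,b}$, and (a) holds.

\smallskip
\textbf{Step 2:} Let $v_{12}$ generate $(\gamma-1)A$, and let $3^k$ be its order. A transposition disjoint from $(1\,2)$ sends $v_{12}$ to $\pm v_{12}$. The sign is $+$, since distinct commuting reflections of $V$ have distinct $(-1)$-eigenspaces. So we can define $v_{ij}=\sigma v_{12}$, for any $\sigma\in\Sigma_6$ with $\sigma(1)=i$ and $\sigma(2)=j$. Then $v_{ji}=-v_{ij}$. The element $v_{12}+v_{23}+v_{31}=\nu_av_{12}$ lies in $Z$ and is inverted by $\gamma$, so is zero. Hence $v_{ij}+v_{jl}=v_{il}$ for all distinct $i,j,l$.

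Set $s_i=(i~i{+}1)$ and $v_i=v_{i,i+1}$, and define $f_i\colon A\to\Z/3^k$ by $s_ix=x-f_i(x)v_i$. For $x\in A$, let $f(x)\in\Lambda_k$ be the unique class of vectors $(x_1,\dots,x_6)$ with $x_i-x_{i+1}=f_i(x)$ for $1\le i\le5$. The kernel of $f$ lies in $Y=0$. The relations among the $v_{ij}$ give $f(v_i)=e_i-e_{i+1}$, and so
\[ f(s_ix)=f(x)-f_i(x)(e_i-e_{i+1})=s_if(x). \]
Thus $f$ identifies $A$ with $\Lambda_k$ or $\Lambda_k^0$. The simple module $\Lambda_1^0$ is excluded by hypothesis.

In all cases $\Omega_1(A)\cong\Lambda_1$. On this module, $ab^{\pm1}$ has Jordan blocks of lengths $3$ and $2$, the fixed subgroup of $a$ is $\gen{e_4,e_5,e_6}$, and that of $T$ has order $3$. Also, $\nu_a(e_1-e_4)=e_1+e_2+e_3-3e_4\notin3A$. This proves (b).

By (b), the two classes of elements of order $3$ in $\Gamma_0$ are not fused in $\Gamma$. So $\Gamma=\Sigma_6C_\Gamma(\Gamma_0)$. Each $c\in C_\Gamma(\Gamma_0)$ has order prime to $3$, and acts on $V$ as some $\epsilon=\pm1$. Then $[\epsilon c,A]$ is a $\Gamma_0$-submodule meeting the socle trivially, so $c=\epsilon$. This determines $\Gamma$.

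\smallskip
\textbf{Step 3:} By the model theorem \cite[Theorem III.5.10]{AKO}, $N_\calf(A)$ is the fusion system of an extension $M$ of $A$ by $\Gamma$. If $-1\in\Gamma$, the centralizer of an involution lifting it is a complement to $A$. Otherwise, lift each $s_i$ to an involution $h_i\in M$. For $i\ne j$, let $m_{ij}$ be the order of $s_is_j$. Then $(h_ih_j)^{m_{ij}}\in A$ is inverted by both $s_i$ and $s_j$, so lies in $\gen{v_i}\cap\gen{v_j}=0$. Thus the $h_i$ satisfy the Coxeter relations, and generate a complement to $A$.
\end{proof}

\subsection{Uniqueness of the fusion system}

\begin{Prop}\label{p:unique}
Under Hypotheses \ref{h:tori}, $\calf$ is determined up to isomorphism by $(\Gamma,A)$.
\end{Prop}

\begin{proof}
Use the identifications of Proposition \ref{p:module}. Since $A\nnsg\calf$, there are essential subgroups $E\ngeq A$. Let $E$ be any one of them, and adopt Notation \ref{n:ess} for some choice of $H$. Lemma \ref{l:ess} applies, since $T$ is abelian.

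\smallskip
\textbf{Step 1:} We first identify $W$ and $U$. If $B=T$, then $Z\le C_A(T)$ and $W\ge C_A(a)+C_A(b)$. By Proposition \ref{p:module}(b), this gives $|W/Z|\ge81$, which is impossible. So $q=3$. By Lemma \ref{l:unif}(c) and Proposition \ref{p:module}(b), $B=\gen a$ or $\gen b$. After conjugating $E$ by an element of $N_\Gamma(T)$, we have $B=\gen a$.

Now $K\cong\SL_2(3)$. Let $h\in\widetilde K$ be a $2$-element whose class is the central involution. It centralizes $Z$ and $E/WU$, and inverts $WU/Z$. Since $h|_W$ extends to an element of $\Gamma$, Lemma \ref{l:nopearl} gives $Z=C_A(a)$. So $W$ and $N$ are the subgroups $W_1$ and $W_2$ for the pair in Proposition \ref{p:module}(a).

By coprime action, $h$ inverts some element $u=xa\in U$, where $x\in A$. Then $\nu_ax=u^3\in Z$ is both inverted and fixed by $h$, so $\nu_ax=0$. The subgroup $Z+(a-1)A$ has index $3$ in $A$, and $\nu_a$ sends it into $3A$. Since $\nu_aA\nleq3A$, it must contain $x$. So after conjugating $E$ by an element of $A$, we have $U=Z\gen a$.

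\smallskip
\textbf{Step 2:} We claim that $E=WT$. Since $E$ centralizes $WU/Z$, we have $W\gen a\le E\le WT$. Suppose $E=W\gen a$. Then $Z=Z(E)$, and $b$ normalizes $E$ and centralizes $E/Z$. So $[c_b,\widetilde K]$ centralizes $Z$ and $E/Z$, and lies in $O_3(\autf(E))=\Inn(E)$. Thus $K$ centralizes the nontrivial element $[c_b]\in\Out_S(E)$, contradicting $K\nleq H$.

So $E=WT$, and $\Out_S(E)=\Out_N(E)$ has order $3$. In particular, all essential subgroups not containing $A$ are conjugate to $WT$ under $\autf(S)$.

\smallskip
\textbf{Step 3:} We next show that $\autf(E)$ normalizes $W\gen a$, and hence also its center $Z$. Let $\beta\in\autf(E)$, and set $B'=\Aut_{\beta(W)}(A)$. Then $W\cap\beta(W)$ has index $|B'|$ in $W$, and is centralized by $B'$. If $B'=T$, this gives $|W:C_A(T)|\le9$. If $B'\ne\gen a$ has order $3$, then $Z\cap\beta(W)$ has index at most $3$ in $Z$, and lies in $C_A(T)$. In both cases $|Z:C_A(T)|\le3$, contrary to Proposition \ref{p:module}(b). So $\beta(W)\le W\gen a$ for all $\beta$, and these subgroups generate $WU=W\gen a$.

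\smallskip
\textbf{Step 4:} Set $L=O^{3'}(\autf(E))$. Then $L=\Inn(E)L_0$, where $L_0$ is the normal closure of $\Aut_N(E)$. By Step 3, $L_0$ centralizes $Z$ and $E/WU$. Any element of $\autf(E)$ that centralizes $Z$, $WU/Z$, and $E/WU$ lies in $O_3(\autf(E))=\Inn(E)$. So $L/\Inn(E)\cong\SL_2(3)$.

Let $\iota\in\autf(E)$ be conjugation by $(1\,2)$. It acts on these three factors in the same way as $h$, so $\iota\in h\Inn(E)\subseteq L$. Let $Q\cong Q_8$ be a Sylow $2$-subgroup of $L$ containing $\iota$. Then $Q\le L_0$ and $\iota\in Z(Q)$. By coprime action, $C_E(Q)$ and $C_E(\iota)$ both have index $9$ in $E$, so they are equal.

Also, $E=P\,C_E(\iota)$, where $P=[\iota,E]$ is $Q$-invariant. If $w\in W\sminus Z$ is inverted by $\iota$, then $w$ has order $3$, and $P=\gen{w,a}$ is extraspecial of order $27$. Since $\iota$ inverts $\Inn(P)$, the group $C_{\Aut(P)}(\iota)$ acts faithfully on $P/Z(P)$. So $Q|_P$ is the unique subgroup of this centralizer which induces $O_2(\SL_2(3))$ on $P/Z(P)$. Hence $Q$, and with it $L=\gen{\Aut_S(E),Q}$, depends only on $A\rtimes\Gamma$.

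Finally, $\autf(E)=L\cdot N_{\autf(E)}(\Aut_S(E))$ by the Frattini argument. Elements of the second factor extend to $N_S(E)$. All essential subgroups of order greater than $|E|$ contain $A$, so these elements lie in $N_\calf(A)$. By the fusion theorem, $\calf$ is generated by $N_\calf(A)$ and $L$, both of which are determined by $(\Gamma,A)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{ThA}]
By Lemma \ref{l:prelim}(b) and Proposition \ref{p:Y}, $Y\le Z(S)$ and $Y\nsg\calf$. The quotient $\calf/Y$ is saturated. The kernel of the action of $\Gamma_0$ on $A/Y$ is a normal $3$-subgroup, and so is trivial. Thus $A/Y$ is self-centralizing in $S/Y$, and $O^{3'}(\Aut_{\calf/Y}(A/Y))\cong\Gamma_0$. Since $A$ is not strongly closed in $\calf$, the subgroup $A/Y$ is not normal in $\calf/Y$. As $C_{A/Y}(\Gamma_0)=0$, we can assume from now on that $Y=0$.

Suppose $A$ is a simple $\Gamma_0$-module. It appears in \eqref{e:blocks}, and does not have dimension $9$ by Proposition \ref{p:exist} and Lemma \ref{l:unif}(c). Theorem \ref{t:oliver} gives (i), (ii), or (iii), unless $\Gamma_0\cong\Omega_3(9)$ and $A=\F_9^3$. In that case, the pair of Proposition \ref{p:exist} has $B=T$. The subgroup $U$ is elementary abelian, since it is isomorphic to $W$, and a complement to $Z$ in $U$ is a complement to $A$ in $S$. So $S\cong\F_9^3\rtimes T$, a Sylow $3$-subgroup of $\Omega_5(9)\cong\PSp_4(9)$. Since $O_3(\Gamma)=1$, the subgroup $O_3(\calf)$ lies in $A$. It is a proper submodule, and so is trivial. Thus (iv) holds.

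Now suppose $A$ is not simple, so that $(\Gamma,A)$ is as in Proposition \ref{p:module}. Choose a prime $r$ such that $3^k$ is the $3$-part of $r-1$. Set $G=\PGL_6(r)$ if $A=\Lambda_k$ and $G=\PSL_6(r)$ if $A=\Lambda_k^0$, and extend $G$ by the inverse transpose automorphism if $-1\in\Gamma$. The Sylow $3$-subgroup of the diagonal torus of $G$ is $A$. Since no root is trivial on $A$, its normalizer is the normalizer of the torus. This contains a Sylow $3$-subgroup $A\rtimes T$ of $G$, and induces $\Gamma$ on $A$. The permutation matrix of $(1\,2\,3)$ is diagonalizable over $\F_r$, so $A$ is not strongly closed. Thus the $3$-fusion system of $G$ satisfies Hypotheses \ref{h:tori} with the same pair $(\Gamma,A)$. By Proposition \ref{p:unique}, it is isomorphic to $\calf$, and (v) holds.
\end{proof}

\end{document}
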